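\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\I}{\mathbf I}
\newcommand{\F}{\mathbf F}
\newcommand{\RR}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dt}{\operatorname{div}_\tau}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title[The wrinkling threshold in linearized elasticity with surface tension]
{The wrinkling threshold in the linearization of finite elasticity with surface tension}
\author{Claude}
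\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We linearize a model of finite elasticity that penalizes local changes of boundary area and
contains a second gradient term of growth $p$ and weight $\kappa_\eps$, where $\eps$ is the size of
the strain. Let $\alpha=\min\{2p-2,\frac{3p}2-1\}$. If $\kappa_\eps\gg\eps^\alpha$, the
$\Gamma$-limit is the formal linearization. Below this threshold, and in particular for simple
materials, the boundary wrinkles and only surface extension is penalized in the limit. For
$\kappa_\eps=1$ we extend a theorem of Kru\v z\'ik and Mainini to all exponents on smooth domains.
\end{abstract}
\maketitle

\section{Introduction}

The boundary of a soft solid can store energy of its own. In the theory of Gurtin and Murdoch
\cite{GM} it is an elastic membrane glued to the bulk. Such energies are hard to treat
variationally, because the bulk energy of a simple material does not control the deformation
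gradient on the boundary. One remedy is the interfacial polyconvexity of \v Silhav\'y \cite{S}.
Another is to add a second gradient term; see \cite{SHK} for a recent existence theory.

The derivation of linear elasticity by $\Gamma$-convergence goes back to Dal Maso, Negri and
Percivale \cite{DMNP}. Strong convergence of minimizers is studied in \cite{Sch,ADMDS}, pure
traction problems in \cite{MPT,MP,MM}, and vanishing second gradient perturbations of multiwell
energies in \cite{ADMLP}. The two closest results with a surface energy both rely on a second
gradient. Kru\v z\'ik and Mainini \cite{KM} penalize the local change of area in $L^q(\bd)$. They
prove weak convergence of minimizers when the second gradient term has a fixed weight and growth
$p\ge dq/(q+1)$, where $d$ is the dimension. Casado D\'iaz, Francfort, Lopez-Pamies and Mora
\cite{CFLM} treat a different, prestressed energy for liquid inclusions in dimension three. They
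take $p>3$ and a vanishing weight that is not smaller than $\eps^{p/3}$.

We determine how much regularization the model of \cite{KM} needs, and what happens without it.
Theorem \ref{th1} shows that on smooth domains the formal linearization is correct for all $p>1$
and $q\ge1$, as long as the weight stays above an explicit power of $\eps$. Theorem \ref{th2} shows
that below this power, zero weight included, the limit is a different, one-sided model. In both
cases minimizers converge strongly in $H^1$. Theorem \ref{th3} covers the pure traction problem,
and Corollary \ref{cor} widens the range of exponents of \cite{KM} on Lipschitz domains. The rest of
this section describes the model. Section \ref{sec2} contains the statements, and Sections
\ref{sec3}--\ref{sec5} contain the proofs.

\subsection*{The model and its formal linearization}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\n$ and surface
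measure $S$. For a unit vector $\nu$ let $J(\F,\nu):=|\cof\F\,\nu|$. This is the factor by which
$\F$ multiplies areas in $\nu^\perp$. For the deformation $x+\eps v(x)$, the rescaled change of area
and the rescaled stored energy are
\begin{gather}
g_\eps(v):=\frac{J(\I+\eps\nabla v,\n)-1}{\eps},\notag\\
\mathcal E_\eps(v):=\frac1{\eps^2}\int_\Omega W(\I+\eps\nabla v)\,dx
+\kappa_\eps\int_\Omega H(\nabla^2v)\,dx+\gamma\int_\bd|g_\eps(v)|^q\,dS.\label{Eeps}
\end{gather}
Here $\gamma>0$, $q\ge1$, $\kappa_\eps\ge0$, and $H$ is $p$-homogeneous. The total energy is
$\mathcal G_\eps:=\mathcal E_\eps-\mathcal L$, where $\mathcal L$ is a dead load. The functional of
\cite{KM} corresponds to $\kappa_\eps=1$, and a simple material to $\kappa_\eps=0$.

The function $J$ is smooth for $|\F-\I|\le1/2$, and
\begin{equation}\label{taylor}
|J(\I+\F,\nu)-1-(\tr\F-\F\nu\cdot\nu)|\le C|\F|^2\qquad\text{if }|\F|\le1/2 .
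\end{equation}
Hence, for smooth $v$, $g_\eps(v)$ converges uniformly to the tangential divergence
$\dt v:=\operatorname{div}v-\nabla v\,\n\cdot\n$. The formal limit of the surface term is therefore
$\gamma\int_\bd|\dt v|^q$.

\subsection*{Wrinkling of the boundary}
The following count is only meant to explain the threshold. A compression of order $\eps$ can be
absorbed, with no change of area, by wrinkles of slope $\theta\in[\sqrt\eps,1]$ that occupy a
fraction $\eps/\theta^2$ of the boundary. If their width is $\lambda$, they contribute
$\lambda/\eps$ to the first term of \eqref{Eeps} and
$\kappa_\eps\eps^{1-p}\theta^{p-2}\lambda^{1-p}$ to the second. Both contributions can be made small
when $\kappa_\eps\ll\eps^{2p-2}\theta^{2-p}$. Optimizing in $\theta$ gives
$\kappa_\eps\ll\eps^\alpha$, where
\begin{equation}\label{alpha}
\alpha:=\begin{cases}2p-2&\text{if }1<p\le2,\\ \frac{3p}2-1&\text{if }p\ge2.\end{cases}
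\end{equation}
Shallow dense wrinkles are best for $p>2$, and steep sparse ones for $p<2$.

That wrinkles remove the resistance of a membrane to compression is the basis of tension field
theory \cite{Pip}. One-sided limit problems also arise for wrinkled shells \cite{T}. Our
construction is a radial, concentrated variant of Kuiper's corrugations \cite{Kui}; profiles of
exactly prescribed length are used for thin films in \cite{BK}. The lower bound below the threshold
uses the null Lagrangian character of $\cof\nabla y\,\n$, which also underlies \cite{S}.

\section{Main results}\label{sec2}

We omit target spaces from the notation, and we write $\E(v):=\sym\nabla v$ and
$t^\pm:=\max\{\pm t,0\}$. The constitutive assumptions are those of \cite{KM}. The density
$W:\R^{d\times d}\to[0,+\infty]$ satisfies
\begin{gather}
\begin{gathered}
W\text{ is continuous, of class $C^2$ near }SO(d),\qquad W(\I)=0,\\
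W(\RR\F)=W(\F)\quad\text{for all }\RR\in SO(d),\ \F\in\R^{d\times d},
\end{gathered}\label{frame}\\
W(\F)\ge c\,\dist^2(\F,SO(d))\quad\text{for some }c>0.\label{dist}
\end{gather}
It follows that $Q(\F):=\frac12D^2W(\I)\F:\F$ depends only on $\sym\F$, and that
\begin{equation}\label{coerc}
Q(\F)\ge c\,|\sym\F|^2 .
\end{equation}
For some $p>1$, the function $H:\R^{d\times d\times d}\to\R$ is convex and positively
$p$-homogeneous, with
\begin{equation}\label{H}
C_0|\mathbf B|^p\le H(\mathbf B)\le C_1|\mathbf B|^p,\qquad
H(\RR\mathbf B)=H(\mathbf B)\quad\text{for all }\RR\in SO(d),
\end{equation}
where $C_0,C_1>0$ and $\RR$ acts on the first index.

Let $\Gamma\subset\bd$ be closed, possibly empty, and let $\Sigma:=\bd\setminus\Gamma$. We call
$(\Omega,\Gamma)$ \emph{regular} if $\bd$ is of class $C^\infty$ and $\Sigma$ is a Lipschitz open
subset of $\bd$. The latter means that, near each point of its relative boundary, $\Sigma$ is the
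epigraph of a Lipschitz function in suitable smooth coordinates (a half-interval if $d=2$). Let
$\mathcal D_\Gamma$ be the space of restrictions to $\Omega$ of fields in
$C_c^\infty(\R^d\setminus\Gamma)$, and let $W^{2,p}_\Gamma$ be its closure in $W^{2,p}(\Omega)$. The
admissible displacements form the space $V_\Gamma:=W^{2,p}_\Gamma\cap H^1(\Omega)$.

We fix sequences $\eps_j\to0$ in $(0,1)$ and $\kappa_j=\kappa_{\eps_j}\to\kappa\in[0,+\infty)$, and
we write $g_j,\mathcal E_j,\mathcal G_j$ for $g_{\eps_j},\mathcal E_{\eps_j},\mathcal G_{\eps_j}$.
With $\alpha$ as in \eqref{alpha}, the two regimes are
\begin{gather}
\kappa_j/\eps_j^\alpha\to+\infty,\tag{A}\label{A}\\
\kappa_j/\sigma_j\to0,\qquad\text{where }\sigma_j:=
\begin{cases}\eps_j^\alpha\,|\log\eps_j|^{(p-2)/2}&\text{if $d=2$ and $p<2$},\\
\eps_j^\alpha&\text{otherwise}.\end{cases}\tag{B}\label{B}
\end{gather}
The limit problems are posed in the following reflexive spaces:
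\[
\begin{array}{lll}
Y:=W^{2,p}(\Omega)\cap H^1(\Omega),\quad&Y_\Gamma:=V_\Gamma&\text{if }\kappa>0,\\[2pt]
Y:=H^1(\Omega),&Y_\Gamma:=\{v\in H^1(\Omega):v=0\text{ on }\Gamma\}\quad&\text{if }\kappa=0.
\end{array}
\]
The load $\mathcal L$ is a bounded linear functional on $Y$. A sequence $(v_j)\subset V_\Gamma$ is
\emph{almost minimizing} if $\mathcal G_j(v_j)-\inf_{V_\Gamma}\mathcal G_j\to0$. We use this notion
because the infimum need not be attained when $\kappa_j=0$.

If $\bd$ is smooth, let $\mathsf H:=\dt\n$ be its mean curvature. For $v\in H^1(\Omega)$ we define
the distribution $\dt v$ by
\begin{equation}\label{weakdiv}
\langle\dt v,\phi\rangle:=\int_\bd v\cdot(\phi\,\mathsf H\,\n-\nabla_\tau\phi)\,dS,
\qquad\phi\in C^\infty(\bd).
\end{equation}
For $v\in W^{2,p}(\Omega)$ this agrees with the pointwise definition. Given a finite measure
$\lambda\ge0$ on $\bd$, let $N_1(\lambda):=\lambda(\bd)$. For $q>1$ let
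$N_q(\lambda):=\int_\bd f^q\,dS$ if $\lambda=f\,dS$, and $N_q(\lambda):=+\infty$ otherwise. Each
$N_q$ is convex, nondecreasing and weakly$^*$ lower semicontinuous. We set
\[
\mathcal P(v):=N_q(|\dt v|),\qquad\mathcal P_+(v):=N_q((\dt v)^+)
\]
if $\dt v$ is a finite measure, and $\mathcal P(v)=\mathcal P_+(v):=+\infty$ otherwise. When $\dt v$
is a function, these are the integrals of $|\dt v|^q$ and of $((\dt v)^+)^q$. The two limit energies
are
\begin{align*}
\mathcal E_*(v)&:=\int_\Omega Q(\E(v))\,dx+\kappa\int_\Omega H(\nabla^2v)\,dx+\gamma\,\mathcal P(v),
&\mathcal G_*&:=\mathcal E_*-\mathcal L,\\
\mathcal E_+(v)&:=\int_\Omega Q(\E(v))\,dx+\gamma\,\mathcal P_+(v),
&\mathcal G_+&:=\mathcal E_+-\mathcal L,
\end{align*}
where the term containing $H$ is absent if $\kappa=0$.

We begin with the Dirichlet problem.

\begin{theorem}\label{th1}
Let $d\ge2$, $p>1$ and $q\ge1$. Let $(\Omega,\Gamma)$ be regular with $S(\Gamma)>0$, and assume
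\eqref{frame}, \eqref{dist}, \eqref{H} and \eqref{A}. Then $\mathcal G_*$ has a unique minimizer
$v_*$ in $Y_\Gamma$, and $\inf_{V_\Gamma}\mathcal G_j\to\mathcal G_*(v_*)$. Every almost minimizing
sequence converges to $v_*$ strongly in $H^1(\Omega)$, and also weakly in $W^{2,p}(\Omega)$ if
$\kappa>0$.
\end{theorem}

Below the threshold we also assume that
\begin{equation}\label{growth}
p\ge d/2,\qquad W(\F)\ge c|\F|^{d-1}-C\quad\text{for some }c,C>0 .
\end{equation}
The first condition is implied by the hypothesis $p\ge dq/(q+1)$ of \cite{KM}. The second follows
from \eqref{dist} if $d\le3$.

\begin{theorem}\label{th2}
Let $d\ge2$, $p>1$ and $q\ge1$. Let $(\Omega,\Gamma)$ be regular with $S(\Gamma)>0$, and assume
\eqref{frame}, \eqref{dist}, \eqref{H}, \eqref{growth} and \eqref{B}. In particular, $\kappa_j=0$ is
allowed. Then $\mathcal G_+$ has a unique minimizer $v_+$ in $Y_\Gamma$, and
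$\inf_{V_\Gamma}\mathcal G_j\to\mathcal G_+(v_+)$. Every almost minimizing sequence converges to
$v_+$ strongly in $H^1(\Omega)$.
\end{theorem}

The condition $p\ge d/2$ only serves to justify an integration by parts. Our recovery sequences are
smooth, so Theorem \ref{th2} also holds for $p<d/2$ if $V_\Gamma$ is replaced by
$V_\Gamma\cap W^{2,d/2}(\Omega)$.

The two limit problems have different solutions in general. Let $\kappa=0$ and suppose that
$\mathsf H\not\equiv0$ on $\Sigma$. Choose $0\le\psi\in C_c^\infty(\Sigma)$ with
$\psi\mathsf H\not\equiv0$, and $v_0\in\mathcal D_\Gamma$ with trace $-\psi\mathsf H\n$. Then
$\dt v_0=-\psi\mathsf H^2\le0$. For the load $\mathcal L(v):=\int_\Omega D^2W(\I)\E(v_0):\E(v)$, the
field $v_0$ minimizes $\int_\Omega Q(\E(v))-\mathcal L(v)$, so $v_+=v_0$. However, $v_*\ne v_0$,
because the derivative of $t\mapsto\mathcal G_*(tv_0)$ at $t=1$ is $q\gamma\mathcal P(v_0)>0$. Thus
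the exponent $\alpha$ is optimal in both theorems. For $p=2$ the threshold is
$\kappa_\eps\sim\eps^2$. We do not identify the limit when $\kappa_j$ is comparable to
$\eps_j^\alpha$. If $d=2$ and $p<2$, a logarithmic window between \eqref{A} and \eqref{B} also
remains open.

In the pure traction problem $\Gamma=\emptyset$. As in \cite{MP,MM,KM}, we assume that
\begin{equation}\label{load}
\mathcal L(a)=0\quad\text{for all }a\in\R^d,\qquad
\mathcal L(\RR x-x)\le0\quad\text{for all }\RR\in SO(d),
\end{equation}
and we let $\mathcal S^0_{\mathcal L}:=\{\RR\in SO(d):\mathcal L(\RR x-x)=0\}$.

\begin{theorem}\label{th3}
Let $d\ge2$, $p>1$ and $q\ge1$. Let $\bd$ be smooth and $\Gamma=\emptyset$, and assume
\eqref{frame}, \eqref{dist}, \eqref{H} and \eqref{load}. Assume either \eqref{A}, and set
$\mathcal E:=\mathcal E_*$, or \eqref{B} and \eqref{growth}, and set $\mathcal E:=\mathcal E_+$. Let
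\[
\overline{\mathcal G}(u):=\mathcal E(u)-\max_{\RR\in\mathcal S^0_{\mathcal L}}\mathcal L(\RR u).
\]
Then $\inf_{V_\emptyset}\mathcal G_j\to\min_Y\overline{\mathcal G}$. If $(v_j)$ is almost
minimizing, there are $\RR_j\in SO(d)$ and $a_j\in\R^d$ such that, along a subsequence, the fields
\begin{equation}\label{uj}
u_j:=\RR_j^Tv_j+\eps_j^{-1}(\RR_j^Tx-x)-a_j
\end{equation}
converge weakly in $Y$ and strongly in $H^1(\Omega)$ to a minimizer of $\overline{\mathcal G}$.
\end{theorem}

If $\kappa>0$ and $\mathcal G_*$ is finite on all of $W^{2,p}(\Omega)$, no smoothness is needed.

\begin{corollary}\label{cor}
Let $\kappa>0$, $q\ge1$, $p>1$ and
\begin{equation}\label{range}
p\ge\max\Big\{\frac{2d}{d+2},\ \frac{dq}{d-1+q}\Big\}.
\end{equation}
Then Theorem \ref{th1} holds for every bounded Lipschitz domain and every closed $\Gamma\subset\bd$
with $S(\Gamma)>0$, and Theorem \ref{th3} holds for every bounded Lipschitz domain. In Theorem
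\ref{th1} one may also replace \eqref{dist} by \eqref{coerc}, if the strong $H^1$ convergence is
dropped from the conclusion.
\end{corollary}

For $\kappa_j=1$ this contains \cite[Theorems 2.1 and 2.2]{KM}, since $p\ge dq/(q+1)$ implies
\eqref{range}. For $d\ge3$ the range \eqref{range} is strictly larger. It is the range in which the
limit problem is solved in \cite[Lemma 3.1]{KM}.

We shall use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}: for
every $y\in H^1(\Omega)$ there is $\RR\in SO(d)$ such that
\begin{equation}\label{rig}
\|\nabla y-\RR\|_{L^2(\Omega)}\le C_\Omega\|\dist(\nabla y,SO(d))\|_{L^2(\Omega)}.
\end{equation}
If $S(\Gamma)>0$, it implies that every $v\in H^1(\Omega)$ vanishing on $\Gamma$ satisfies
\begin{equation}\label{dmnp}
\|v\|_{H^1(\Omega)}\le C\eps^{-1}\|\dist(\I+\eps\nabla v,SO(d))\|_{L^2(\Omega)},
\end{equation}
with $C$ depending only on $\Omega$ and $\Gamma$; see \cite[Lemma 3.3 and Proposition 3.4]{DMNP}.

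\section{The Dirichlet problem above the threshold: proof of Theorem \ref{th1}}\label{sec3}

In the lemmas of this section and of the next one, $\Gamma$ may be empty. We start with the bulk
term $\mathcal W_j(v):=\eps_j^{-2}\int_\Omega W(\I+\eps_j\nabla v)$. The following facts are known
\cite{DMNP,Sch,ADMDS}, and we include a short proof.

\begin{lemma}\label{bulk}
Assume \eqref{frame} and \eqref{coerc}, and let $v_j\wto v$ in $H^1(\Omega)$.
\begin{enumerate}
\item[(i)] We have $\liminf_j\mathcal W_j(v_j)\ge\int_\Omega Q(\E(v))$.
\item[(ii)] If $v_j\to v$ in $H^1(\Omega)$ and $\eps_j\|\nabla v_j\|_{L^\infty}\to0$, then
$\mathcal W_j(v_j)\to\int_\Omega Q(\E(v))$.
\item[(iii)] If \eqref{dist} holds and $\mathcal W_j(v_j)\to\int_\Omega Q(\E(v))$, then $v_j\to v$
in $H^1(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expansion $W(\I+\F)=Q(\F)+o(|\F|^2)$ gives (ii). Let
$T_j:=\{|\nabla v_j|+|\nabla v|\le\eps_j^{-1/2}\}$. Then $|\Omega\setminus T_j|\to0$, so
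$\one_{T_j}\E(v_j)\wto\E(v)$ in $L^2$. The same expansion gives
\[
\mathcal W_j(v_j)=\int_\Omega Q(\one_{T_j}\E(v_j))
+\eps_j^{-2}\int_{\Omega\setminus T_j}W(\I+\eps_j\nabla v_j)+o(1),
\]
and (i) follows. Under the assumptions of (iii), the second term on the right tends to zero, and
$\one_{T_j}\E(v_j)\to\E(v)$ strongly in $L^2$ by \eqref{coerc}. Let $z_j:=v_j-v$. Since
$\dist(\I+\F,SO(d))\le|\sym\F|+C|\F|^2$, we have
\[
\eps_j^{-1}\dist(\I+\eps_j\nabla z_j,SO(d))\le
\begin{cases}|\E(z_j)|+C\sqrt{\eps_j}\,|\nabla z_j|&\text{in }T_j,\\
C\eps_j^{-1}W(\I+\eps_j\nabla v_j)^{1/2}+|\nabla v|&\text{in }\Omega\setminus T_j.\end{cases}
\]
The right-hand side tends to zero in $L^2$. By \eqref{rig} there are constant matrices
$\mathbf A_j$ with $\nabla z_j-\mathbf A_j\to0$ in $L^2$. Since $\nabla z_j\wto0$, we get
$\mathbf A_j\to0$, which proves (iii).
\end{proof}

The next lemma explains the exponent $\alpha$. It needs no relation between $p$, $q$ and $d$,
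because the area is linearized only where the strain is small, and only in $L^1$.

\begin{lemma}\label{key}
Let $\Omega$ be Lipschitz and assume \eqref{A}. Let $(v_j)\subset V_\emptyset$ satisfy
$\|v_j\|_{H^1}+\kappa_j\|\nabla^2v_j\|_{L^p}^p\le C$, and let
$G_j:=\{x\in\bd:\eps_j|\nabla v_j(x)|\le1/2\}$. Then
\[
\one_{G_j}\,g_j(v_j)-\dt v_j\to0\qquad\text{in }L^1(\bd).
\]
\end{lemma}
\begin{proof}
We drop the index $j$. Let $\omega(t):=\min\{t,t^2\}$. We use \eqref{taylor} on $G$ and the bound
$|\dt v|\le C|\nabla v|$ outside $G$ to get
\[
|\one_G\,g(v)-\dt v|\le C\eps^{-1}\omega(\eps|\nabla v|)\qquad\text{on }\bd.
\]
We estimate the right-hand side by the trace inequality
$\int_\bd|f|\le C\int_\Omega(|f|+|\nabla f|)$. Let $p':=p/(p-1)$.

If $p\le2$, take $f=\omega(\eps|\nabla v|)$. Since $\omega'(t)\le2\min\{1,t\}$ and
$\min\{1,t\}^{p'}\le t^2$,
\begin{align*}
\frac1\eps\int_\bd\omega(\eps|\nabla v|)
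&\le C\eps\|\nabla v\|_{L^2}^2+C\|\min\{1,\eps|\nabla v|\}\|_{L^{p'}}\|\nabla^2v\|_{L^p}\\
&\le C\eps+C\eps^{2/p'}\kappa_\eps^{-1/p}=C\eps+C(\eps^\alpha/\kappa_\eps)^{1/p}.
\end{align*}

If $p>2$, take $f=|\nabla v|^r$ with $r:=3-2/p$. Then $2<r<p$, $(r-1)p'=2$ and $pr=2\alpha$. By the
H\"older and Poincar\'e inequalities, and since $\kappa_\eps$ is bounded,
\[
\int_\bd|\nabla v|^r\le C\|\nabla v\|_{L^2}^{r-1}\|\nabla v\|_{W^{1,p}}\le C\kappa_\eps^{-1/p}.
\]
Therefore
\[
\frac1\eps\int_\bd\omega(\eps|\nabla v|)\le\eps\int_\bd|\nabla v|^2
\le C\eps\,\kappa_\eps^{-2/(pr)}=C(\eps^\alpha/\kappa_\eps)^{1/\alpha}.
\]
In both cases the bound tends to zero by \eqref{A}.
\end{proof}

In general $\mathcal P$ and $\mathcal P_+$ are not continuous on $Y$, so the upper bounds require a
density result. We use Bogovski\u\i's operator \cite[Section III.3]{Gal}. If $U\subset\R^k$ is a
bounded Lipschitz domain, there is a linear map $\mathcal B$ from the functions in $C_c^\infty(U)$
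with zero mean into $C_c^\infty(U;\R^k)$ such that $\operatorname{div}\mathcal Bf=f$ and
$\|\mathcal Bf\|_{W^{m+1,r}}\le C_{m,r}\|f\|_{W^{m,r}}$ for all integers $m\ge0$ and all
$1<r<\infty$. For $k=1$ it is the primitive. From now on $k:=d-1$.

\begin{lemma}\label{dense}
Let $(\Omega,\Gamma)$ be regular, let $v\in Y_\Gamma$, and suppose that $\mu:=\dt v$ is a finite
measure. Then there are $v_\delta\in\mathcal D_\Gamma$ such that, as $\delta\to0$,
\[
v_\delta\to v\text{ in }Y,\qquad\limsup\mathcal P(v_\delta)\le\mathcal P(v),\qquad
\limsup\mathcal P_+(v_\delta)\le\mathcal P_+(v).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: tangential mollification.} Cover $\bd$ by charts $X_i:P_i\to\bd$, $1\le i\le N$,
defined on boxes $P_i\subset\R^k$. We choose them so that $U_i:=X_i^{-1}(\Sigma)$ is empty, or all
of $P_i$, or a Lipschitz domain given by an epigraph in the direction $e_k$. Let $A_i$ be the area
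element of $X_i$. Near $\bd$ we use the coordinates
$(\xi,t)\mapsto X_i(\xi)-t\,\n(X_i(\xi))$. Let $\chi_0,\dots,\chi_N$ be a smooth partition of unity
on $\overline\Omega$, with $\chi_0\in C_c^\infty(\Omega)$ and $\chi_i$ supported in the $i$-th
coordinate patch. We define the components of a field $w$ supported in that patch by
\[
w=A_i^{-1}\sum_{m\le k}w^m\,\partial_mX_i+w^d\,\n,
\]
where the frame does not depend on $t$. On $\{t=0\}$ we then have, in the sense of distributions,
\begin{equation}\label{divchart}
A_i\dt w=\sum_{m\le k}\partial_mw^m+A_i\mathsf H\,w^d .
\end{equation}
Let $\rho_\delta\ge0$ be a mollifier in the variable $\xi$, supported in the ball of center
$\delta e_k$ and radius $c\delta$. Let $c$ be small in terms of the Lipschitz constants. If a
distribution has compact support in $P_i\cap\overline{U_i}$, then its convolution with $\rho_\delta$
belongs to $C_c^\infty(U_i)$ for small $\delta$.

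Let $v_i^m$ be the components of $\chi_iv$. Let $z_{i,\delta}$ be the field with components
$\rho_\delta*v_i^m$, and let $z_\delta:=\chi_0v+\sum_{i\ge1}z_{i,\delta}$. Then $z_\delta\to v$ in
$Y$, and the trace of $z_\delta$ belongs to $C_c^\infty(\Sigma)$. If $\kappa>0$, the same is true of
its normal derivative, because $v$ and $\nabla v$ vanish on $\Gamma$.

For a measure $\lambda$ on $\bd$ let
$T_\delta\lambda:=\sum_{i\ge1}A_i^{-1}\rho_\delta*(\chi_i\lambda)$, where $\chi_i\lambda$ is
transported to $P_i$ as a measure. The operator $T_\delta$ is linear and positive, it preserves
mass, and $T_\delta(f\,dS)\to f$ in $L^q(\bd)$ for every $f\in L^q(\bd)$. Since
$|T_\delta\mu|\le T_\delta|\mu|$ and $(T_\delta\mu)^+\le T_\delta\mu^+$, it follows that
\begin{equation}\label{Tdelta}
\limsup_{\delta\to0}\int_\bd|T_\delta\mu|^q\le\mathcal P(v),\qquad
\limsup_{\delta\to0}\int_\bd((T_\delta\mu)^+)^q\le\mathcal P_+(v).
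\end{equation}
From \eqref{divchart} and $\dt(\chi_iv)=\chi_i\mu+v\cdot\nabla_\tau\chi_i$ we get
$\dt z_\delta=T_\delta\mu+r_\delta$, where
\[
r_\delta:=\sum_{i\ge1}\Big(A_i^{-1}\rho_\delta*\big[A_i(v\cdot\nabla_\tau\chi_i-\mathsf Hv_i^d)\big]
+\mathsf H\,\rho_\delta*v_i^d\Big)\in C_c^\infty(\Sigma).
\]
The trace of $v$ belongs to $L^2(\bd)$, and also to $W^{1,p}(\bd)$ if $\kappa>0$. In these spaces
$r_\delta$ converges to $\sum_{i\ge1}v\cdot\nabla_\tau\chi_i=0$.

\emph{Step 2: removal of $r_\delta$.} For large $q$ the remainder need not be small in $L^q$, so we
correct it. For each nonempty $U_i$ fix $\psi_i\in C_c^\infty(U_i)$ with unit integral, and let
\[
c_{i,\delta}:=\int_{U_i}A_i\chi_ir_\delta\,d\xi,\qquad
f_{i,\delta}:=A_i\chi_ir_\delta-c_{i,\delta}\psi_i .
\]
Let $\eta$ be a cut-off in $t$ that equals $1$ near $0$. Let $b_\delta$ be the sum over $i$ of the
fields with components $(\eta(t)\,\mathcal Bf_{i,\delta}(\xi),0)$. Then
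$b_\delta\in\mathcal D_\Gamma$, $b_\delta\to0$ in $Y$, and $c_{i,\delta}\to0$. By \eqref{divchart},
\[
\dt(z_\delta-b_\delta)-T_\delta\mu=\sum_ic_{i,\delta}A_i^{-1}\psi_i\to0\qquad\text{uniformly on }\bd.
\]
By \eqref{Tdelta}, the fields $z_\delta-b_\delta$ satisfy the two required inequalities.

\emph{Step 3: smoothing in the interior.} Choose $e_\delta\in\mathcal D_\Gamma$ with the same trace
as $z_\delta-b_\delta$, and with the same normal derivative if $\kappa>0$. The extension by zero of
$z_\delta-b_\delta-e_\delta$ belongs to $H^1(\R^d)$, and also to $W^{2,p}(\R^d)$ if $\kappa>0$. By
local inward translation and mollification, there is $\varphi_\delta\in C_c^\infty(\Omega)$ at
distance at most $\delta$ from it in $Y$. The field $v_\delta:=e_\delta+\varphi_\delta$ has the same
trace as $z_\delta-b_\delta$, and it has all the required properties.
\end{proof}

We can now prove the two $\Gamma$-convergence inequalities. In both lemmas $(\Omega,\Gamma)$ is
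regular, and \eqref{frame}, \eqref{coerc}, \eqref{H} and \eqref{A} hold.

\begin{lemma}[$\Gamma$-limsup]\label{supA}
If $v\in Y_\Gamma$ and $\mathcal E_*(v)<+\infty$, there are $v_j\in\mathcal D_\Gamma$ such that
$v_j\to v$ in $Y$ and $\limsup_j\mathcal E_j(v_j)\le\mathcal E_*(v)$.
\end{lemma}
\begin{proof}
If $v\in\mathcal D_\Gamma$, then $\mathcal E_j(v)\to\mathcal E_*(v)$ by \eqref{taylor} and Lemma
\ref{bulk}(ii). The first two terms of $\mathcal E_*$ are continuous on $Y$. The general case
therefore follows from Lemma \ref{dense} by a diagonal argument.
\end{proof}

\begin{lemma}[$\Gamma$-liminf]\label{infA}
Let $v_j\in V_\Gamma$, $v_j\wto v$ in $Y$ and $\sup_j\mathcal E_j(v_j)<+\infty$. Then the lower
limit of each of the three terms of $\mathcal E_j(v_j)$ is at least the corresponding term of
$\mathcal E_*(v)$.
\end{lemma}
\begin{proof}
For the first term this is Lemma \ref{bulk}(i), and for the second it follows from the convexity of
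$H$. For the third, pass to a subsequence that realizes the lower limit and along which
$|g_j(v_j)|\,dS$ converges weakly$^*$ to a measure $\lambda$. Then
$N_q(\lambda)\le\liminf_j\int_\bd|g_j(v_j)|^q$. By Lemma \ref{key} and \eqref{weakdiv}, every smooth
$\phi$ satisfies
\[
|\langle\dt v,\phi\rangle|=\lim_j\Big|\int_{G_j}\phi\,g_j(v_j)\,dS\Big|\le\int_\bd|\phi|\,d\lambda.
\]
Hence $\dt v$ is a measure and $|\dt v|\le\lambda$. This gives $\mathcal P(v)\le N_q(\lambda)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
By \eqref{dmnp}, \eqref{dist} and \eqref{H}, for large $j$ every $v\in V_\Gamma$ satisfies
\begin{equation}\label{equi}
\|v\|_Y\le C\big(\mathcal E_j(v)^{1/2}+\mathcal E_j(v)^{1/p}\big).
\end{equation}
Since $p>1$, this gives $\mathcal G_j\ge\frac12\mathcal E_j-C$. Let $(v_j)$ be almost minimizing. As
$\mathcal G_j(0)=0$, both $\mathcal E_j(v_j)$ and $\|v_j\|_Y$ are bounded for large $j$. Take any
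subsequence that converges weakly in $Y$, and call its limit $v\in Y_\Gamma$. Let
$\tilde v\in Y_\Gamma$ have finite energy, and let $(\tilde v_j)$ be given by Lemma \ref{supA}. By
Lemma \ref{infA},
\[
\mathcal G_*(v)\le\liminf_j\mathcal G_j(v_j)\le\limsup_j\mathcal G_j(v_j)
\le\limsup_j\mathcal G_j(\tilde v_j)\le\mathcal G_*(\tilde v).
\]
Thus $v$ minimizes $\mathcal G_*$. Taking $\tilde v=v$ shows that
$\mathcal G_j(v_j)\to\mathcal G_*(v)$.

All terms of $\mathcal G_*$ are convex, so by \eqref{coerc} two minimizers have the same symmetric
gradient. Their difference is an infinitesimal rigid displacement that vanishes on $\Gamma$, and so
it is zero. Hence the minimizer is unique and the whole sequence converges. Finally,
$\mathcal E_j(v_j)\to\mathcal E_*(v)$, so by Lemma \ref{infA} each of the three terms converges.
Lemma \ref{bulk}(iii) then gives strong convergence in $H^1(\Omega)$.
\end{proof}

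\section{The Dirichlet problem below the threshold: proof of Theorem \ref{th2}}\label{sec4}

In this section $(\Omega,\Gamma)$ is regular, and \eqref{frame}, \eqref{dist}, \eqref{H} and
\eqref{B} hold. In particular $\kappa=0$ and $Y=H^1(\Omega)$. The lower bound makes no use of the
second gradient energy.

\begin{lemma}[$\Gamma$-liminf]\label{infB}
Assume \eqref{growth}. Let $v_j\in V_\Gamma$, $v_j\wto v$ in $H^1(\Omega)$ and
$\sup_j\mathcal E_j(v_j)<+\infty$. Then
\[
\liminf_j\int_\bd|g_j(v_j)|^q\ge\mathcal P_+(v),\qquad\liminf_j\mathcal E_j(v_j)\ge\mathcal E_+(v).
\]
\end{lemma}
\begin{proof}
Write $\cof(\I+\F)=\I+(\tr\F)\I-\F^T+\mathbb B(\F)$. If $d=2$, then $\mathbb B=0$. If $d\ge3$, the
entries of $\mathbb B$ are polynomials whose monomials have degrees between $2$ and $d-1$.
Distinguishing large and bounded $\F$, we obtain from \eqref{growth} that
$|\mathbb B(\F)|\le C(|\F|^2+W(\I+\F))$. Hence
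\begin{equation}\label{Bsmall}
\int_\Omega|\mathbb B(\eps_j\nabla v_j)|\le C\eps_j^2 .
\end{equation}
For smooth $w$, the rows of $\cof(\I+\nabla w)$ and of $(\operatorname{div}w)\I-\nabla w^T$ are
divergence free. Thus every $\Phi\in C^\infty(\overline\Omega)$ satisfies
\begin{equation}\label{piola}
\int_\bd\mathbb B(\nabla w)\n\cdot\Phi\,dS=\int_\Omega\mathbb B(\nabla w):\nabla\Phi\,dx .
\end{equation}
For $d\ge3$, the space $W^{1,d/2}(\Omega)$ embeds in $L^d(\Omega)$ and has traces in $L^{d-1}(\bd)$.
So \eqref{piola} extends by density to $w\in W^{2,d/2}(\Omega)$, and it applies to $w=\eps_jv_j$.

The inequality $|\cof\F\,\n|\ge\cof\F\,\n\cdot\n$ gives
\[
g_j(v_j)\ge\dt v_j+\eps_j^{-1}\,\mathbb B(\eps_j\nabla v_j)\n\cdot\n .
\]
Let $0\le\phi\in C^\infty(\bd)$, and let $\Phi$ be a smooth extension of $\phi\n$. By \eqref{piola}
and \eqref{Bsmall},
\[
\int_\bd\phi\,|g_j(v_j)|\,dS\ge\langle\dt v_j,\phi\rangle-C\eps_j\|\nabla\Phi\|_{L^\infty}.
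\]
Choose a subsequence and a measure $\lambda$ as in the proof of Lemma \ref{infA}. In the limit we
find that $\lambda-\dt v$ is a nonnegative distribution on the compact manifold $\bd$, and hence a
finite measure. Therefore $\dt v$ is a finite measure and $(\dt v)^+\le\lambda$. This proves the
first inequality. The second then follows from Lemma \ref{bulk}(i).
\end{proof}

For the upper bound we first construct a single dimple on a half-space. It raises the area element
by a prescribed amount of order $\eps$, although its slope may be much larger than $\sqrt\eps$.
Points of $\R^k\times[0,+\infty)$ are written $(\xi,t)$, and $r:=|\xi|$.

\begin{lemma}\label{dimple}
Let $M>0$ and $\chi\in C_c^\infty((0,1))$, with $0\le\chi\le1$ and $\chi\not\equiv0$. There are
$C>0$ and $\theta_0,r_1\in(0,1)$ with the following property. Let $s\in[0,M]$ and
$0<\sqrt\eps\le\theta\le\theta_0$, and suppose that $\theta^2|\log\eps|\le1$ if $d=2$. Set
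$h:=(\eps/\theta^2)^{1/k}\le1$. Then there is a smooth map $U:\R^k\times[0,+\infty)\to\R^d$,
vanishing for $|(\xi,t)|\ge r_1$, such that
\begin{gather}
|\nabla U|\le C\theta,\qquad r\,|\nabla U|\le C\theta h,\label{U1}\\
|J(\I+\nabla U(\xi,0),e_d)-1-\eps s\chi(r)|\le C\eps\theta^2,\label{U2}\\
\int|\nabla U|^2\le C\eps h,\qquad\int|\nabla^2U|^p\le C\eps\,\theta^{p-2}h^{1-p}.\label{U3}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: the profile.} Fix $\varphi\in C_c^\infty((\frac14,\frac12))$ with
$\frac12\int_0^1\varphi^2\rho^{k-1}d\rho=\int_0^1\chi\rho^{k-1}d\rho$. The angle of inclination of
the deformed surface will be $\vartheta(r):=\sqrt s\,\theta\,\varphi(r/h)$. Let
\[
b(r):=\cos\vartheta(r)-1+\eps\tilde s\chi(r),
\]
where the constant $\tilde s$ is determined by $\int_0^1b\,\rho^{k-1}d\rho=0$. Since
$h^k\theta^2=\eps$, a Taylor expansion of the cosine gives $\tilde s=s+O(\theta^2)$. Define
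\begin{gather*}
m(r):=\frac k{r^k}\int_0^rb\,\rho^{k-1}d\rho,\qquad R(r):=r\,(1+m(r))^{1/k},\\
z(r):=-\int_r^{+\infty}R'\tan\vartheta\,d\rho .
\end{gather*}
There are $c_0>0$ and $r_0\in[\frac12,1)$, depending only on $\chi$, such that $b$ and $m$ vanish
outside $[c_0h,r_0]$. On the support of $\vartheta$ we have $r\le h$, and so
$\theta^2\le\eps r^{-k}$. Hence $|b|+r|b'|\le C\eps r^{-k}$ and
$\int_0^1|b|\rho^{k-1}d\rho\le C\eps$. Using $m'=k(b-m)/r$, we obtain
\begin{equation}\label{m}
|m^{(i)}(r)|\le C\eps\,r^{-k-i},\qquad i=0,1,2.
\end{equation}
In particular $|b|+|m|\le C\theta^2$, so $R$ is well defined if $\theta_0$ is small. By
construction,
\[
R^{k-1}R'=r^{k-1}(1+b).
\]
It follows that $R'=1+O(\theta^2)>0$ and $|R''|\le C\theta^2/h$. The function $z$ is constant on
$[0,h/4]$, it vanishes for $r\ge h/2$, and $|z^{(i)}|\le C\theta h^{1-i}$ for $i=0,1,2$.

The area element of the map $\xi\mapsto(R(r)\xi/r,\,z(r))$ is
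\begin{equation}\label{area}
\Big(\frac Rr\Big)^{k-1}\sqrt{R'^2+z'^2}=\Big(\frac Rr\Big)^{k-1}\frac{R'}{\cos\vartheta}
=\frac{1+b}{\cos\vartheta}=1+\frac{\eps\tilde s\chi}{\cos\vartheta}.
\end{equation}

\emph{Step 2: the extension.} Choose $c_1>0$ with $r_1^2:=r_0^2+c_1^2<1$. Let $\eta$ be a smooth
function with $\eta(0)=1$ that vanishes on $[c_1,+\infty)$. Define $U=(U',U_d)$ by
\[
U'(\xi,t):=\big((1+m(r))^{1/k}-1\big)\,\eta(t/r)\,\xi,\qquad U_d(\xi,t):=z(r)\,\eta(t/h).
\]
This map is smooth and has the required support, and \eqref{U2} follows from \eqref{area}. The field
$U'$ is supported in $\{c_0h\le r\le1,\ t\le r\}$, and $U_d$ is supported in $\{r\le h,\ t\le h\}$.
By \eqref{m} and the bounds on $z$,
\[
|\nabla^iU'|\le C\eps\,r^{1-k-i},\qquad|\nabla^iU_d|\le C\theta h^{1-i},\qquad i=1,2.
\]
These bounds give \eqref{U1}, because $\eps=\theta^2h^k$. They also give
\[
\int|\nabla U|^2\le C\theta^2h^{k+1}+C\eps^2\int_{c_0h}^1r^{-k}\,dr .
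\]
The first term on the right equals $C\eps h$. If $k\ge2$, the second is at most
$C\eps^2h^{1-k}=C\eps h\theta^2$. If $k=1$, it is at most $C\eps h\theta^2(1+|\log\eps|)\le C\eps h$.
Finally, since $p>1$,
\[
\int|\nabla^2U|^p\le C\theta^ph^{k+1-p}+C\eps^p\int_{c_0h}^1r^{k-(k+1)p}\,dr
\le C(\theta^p+\theta^{2p})h^{k+1-p}.
\]
As $\theta^ph^{k+1-p}=\eps\theta^{p-2}h^{1-p}$, this proves \eqref{U3}.
\end{proof}

Next we distribute dimples over the compressed part of the boundary.

\begin{lemma}\label{wrinkle}
Let $v\in\mathcal D_\Gamma$ and $\delta\in(0,\frac14)$. There are $w_j\in\mathcal D_\Gamma$ such
that
\begin{gather}
\|w_j\|_{H^1}+\eps_j\|\nabla w_j\|_{L^\infty}+\kappa_j\|\nabla^2w_j\|^p_{L^p}\to0,\label{w1}\\
\limsup_j\int_\bd|g_j(v+w_j)|^q\le\mathcal P_+(v)+C_v\,\delta,\label{w2}
\end{gather}
where $C_v$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
\emph{Step 1: the scales.} Let
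\[
\theta_j:=\begin{cases}\sqrt{\eps_j}&\text{if }p\ge2,\\
\max\{\sqrt{\eps_j},\ \kappa_j/\eps_j^\alpha\}&\text{if $p<2$ and $d\ge3$},\\
|\log\eps_j|^{-1/2}&\text{if $p<2$ and $d=2$},\end{cases}
\qquad\quad\beta_j:=\kappa_j\,\eps_j^{2-2p}\,\theta_j^{p-2}.
\]
In the first and third cases $\beta_j=\kappa_j/\sigma_j$. In the second case
$\beta_j\le(\kappa_j/\sigma_j)^{p-1}$. So \eqref{B} gives $\theta_j\to0$ and $\beta_j\to0$, and the
pair $(\eps_j,\theta_j)$ is admissible in Lemma \ref{dimple} for large $j$. We drop the index $j$
and set
\[
h:=(\eps/\theta^2)^{1/k},\qquad\zeta:=\beta^{1/p}+\eps,\qquad\ell:=\zeta\eps/h .
\]
Then $\zeta\to0$, and $\ell=\zeta\theta^2h^{k-1}\to0$.

\emph{Step 2: a packing.} We claim that there is $c_\delta>0$ such that, for all small $\ell$, there
are finitely many disjoint balls $B_i=B(x_i,\ell_i)\subset\R^d$ with
\[
x_i\in\Sigma,\qquad\overline{B_i}\cap\Gamma=\emptyset,\qquad c_\delta\ell\le\ell_i\le\ell,\qquad
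S\Big(\Sigma\setminus\bigcup_iB_i\Big)\le\delta .
\]
Let $\delta'>0$. By Vitali's theorem, $\Sigma$ is exhausted up to measure $\delta'$ by finitely many
disjoint compact pieces, each of which is a graph of slope at most $\delta'$ over a $k$-dimensional
ball. Likewise, the unit cube of $\R^k$ contains finitely many disjoint balls of total measure at
least $1-\delta'$. Place a scaled copy of this family in each cube of a grid of mesh $\ell$ that is
contained in the base of a piece. Lift the centers to the graph and keep the radii.

The resulting balls of $\R^d$ over one piece are disjoint, because their projections are. For small
$\ell$ they meet neither $\Gamma$ nor the balls of the other pieces. The ratio of $S(\bd\cap B_i)$
to the measure of a $k$-dimensional ball of radius $\ell_i$ tends to $1$ uniformly. The claim
follows if $\delta'$ is small enough. We also obtain $\sum_i\ell_i^k\le C(\Omega)$.

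\emph{Step 3: the definition of $w$ and its energy.} Let $M:=1+\|\dt v\|_{L^\infty}$, and choose
$\chi$ as in Lemma \ref{dimple} with $\chi=1$ on $[\delta,1-\delta]$. Let $U_i$ be the dimple that
corresponds to $s_i:=(\dt v(x_i))^-$. Choose orthonormal coordinates $x=(x',x_d)$ centered at $x_i$
such that $\Omega\cap B_i=\{x_d>f_i(x')\}\cap B_i$, with $f_i(0)=0$ and $\nabla f_i(0)=0$. The $C^2$
norms of the $f_i$ are uniformly bounded. In these coordinates set
\[
w(x):=\frac{\ell_i}\eps\,U_i\Big(\frac{x'}{\ell_i},\frac{x_d-f_i(x')}{\ell_i}\Big)
\qquad\text{for }x\in\overline\Omega\cap B_i,
\]
and let $w:=0$ outside the balls. Since $r_1<1$, the field $w$ vanishes near $\partial B_i$ when
$\ell$ is small. Hence $w\in\mathcal D_\Gamma$. In $B_i$ we have
\[
\eps|\nabla w|\le C|\nabla U_i|\le C\theta,\qquad
\eps|\nabla^2w|\le C(\ell_i^{-1}|\nabla^2U_i|+|\nabla U_i|),
\]
and $\|\nabla U_i\|_{L^p}\le C\|\nabla^2U_i\|_{L^p}$ by Poincar\'e's inequality. From \eqref{U3} we
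get, with constants that may depend on $\delta$,
\begin{align*}
\int_\Omega|\nabla w|^2&\le C\eps^{-2}\sum_i\ell_i^{k+1}\,\eps h\le C\,\frac{\ell h}\eps=C\zeta,\\
\kappa_\eps\int_\Omega|\nabla^2w|^p&\le C\kappa_\eps\eps^{-p}\sum_i\ell_i^{k+1-p}\,
\eps\,\theta^{p-2}h^{1-p}\\
&\le C\kappa_\eps\,\eps^{1-p}\theta^{p-2}(\ell h)^{1-p}=C\beta\zeta^{1-p}\le C\zeta .
\end{align*}
Poincar\'e's inequality in each ball gives $\|w\|_{L^2}\le C\ell\|\nabla w\|_{L^2}$. This proves
\eqref{w1}.

\emph{Step 4: the area element.} Let $x\in\bd\cap B_i$, $\xi:=x'/\ell_i$ and
$\mathbf G:=\nabla U_i(\xi,0)$. Then
\[
|\eps\nabla w(x)-\mathbf G|\le C|\mathbf G||x'|,\qquad|\n(x)+e_d|\le C|x'|.
\]
The function $J$ is even in $\nu$. Since $J(\I,\cdot)\equiv1$ on the unit sphere, the Lipschitz
constant of $J(\I+\mathbf G,\cdot)$ is at most $C|\mathbf G|$. Therefore \eqref{U1} gives
\[
|J(\I+\eps\nabla w,\n)-J(\I+\mathbf G,e_d)|\le C|\mathbf G||x'|\le C\ell\theta h=C\eps\zeta\theta .
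\]
The derivative of $J(\cdot,\n)$ at points within distance $C\theta$ of $\I$ differs by $O(\theta)$
from its derivative at $\I$. Hence
\[
J(\I+\eps\nabla w+\eps\nabla v,\n)=J(\I+\eps\nabla w,\n)+\eps\dt v+O(\eps\theta).
\]
Combining these two estimates with \eqref{U2}, we find
\[
g_\eps(v+w)=\dt v+s_i\chi(|\xi|)+o(1)\qquad\text{on }\bd\cap B_i,
\]
uniformly in $x$ and $i$. Outside the balls, $g_\eps(v+w)=\dt v+o(1)$, and $\dt v=0$ on $\Gamma$. It
follows that $|g_\eps(v+w)|\le2M+o(1)$ everywhere. Since $\dt v$ is uniformly continuous, we also
have $g_\eps(v+w)=(\dt v)^++o(1)$ outside a set of measure at most $C(\Omega)\delta$. This proves
\eqref{w2}.
\end{proof}

\begin{lemma}[$\Gamma$-limsup]\label{supB}
If $v\in Y_\Gamma$ and $\mathcal E_+(v)<+\infty$, there are $v_j\in\mathcal D_\Gamma$ such that
$v_j\to v$ in $H^1(\Omega)$ and $\limsup_j\mathcal E_j(v_j)\le\mathcal E_+(v)$.
\end{lemma}
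\begin{proof}
Let $v\in\mathcal D_\Gamma$, and take $w_j$ from Lemma \ref{wrinkle}. By \eqref{w1}, \eqref{w2},
\eqref{H} and Lemma \ref{bulk}(ii),
\[
\limsup_j\mathcal E_j(v+w_j)\le\mathcal E_+(v)+\gamma C_v\delta .
\]
A diagonal argument as $\delta\to0$ proves the lemma for such $v$. Lemma \ref{dense} and a second
diagonal argument give the general case.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Estimate \eqref{equi} still holds, since for $Y=H^1(\Omega)$ it only uses \eqref{dmnp}. The
functional $\mathcal P_+$ is convex. The proof of Theorem \ref{th1} therefore applies, with Lemmas
\ref{supB} and \ref{infB} in place of Lemmas \ref{supA} and \ref{infA}.
\end{proof}

\section{The traction problem and Lipschitz domains: proofs of Theorem \ref{th3} and Corollary
\ref{cor}}\label{sec5}

The reduction by rotations below is the one used in \cite{MP,MM,KM}.

\begin{proof}[\bf Proof of Theorem \ref{th3}]
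Given $v_j\in V_\emptyset$, let $\RR_j$ be the rotation that \eqref{rig} associates with
$x+\eps_jv_j$. Define $u_j$ by \eqref{uj}, with $a_j$ chosen so that $u_j$ has zero mean. Then
$\I+\eps_j\nabla v_j=\RR_j(\I+\eps_j\nabla u_j)$. All three terms of $\mathcal E_j$ are frame
indifferent, so by \eqref{load}
\begin{equation}\label{split}
\mathcal G_j(v_j)=\mathcal E_j(u_j)-\mathcal L(\RR_ju_j)+\eps_j^{-1}|\mathcal L(\RR_jx-x)|.
\end{equation}
By \eqref{rig} and Poincar\'e's inequality, $u_j$ satisfies \eqref{equi}. Hence
\[
\mathcal G_j(v_j)\ge\tfrac12\mathcal E_j(u_j)+\eps_j^{-1}|\mathcal L(\RR_jx-x)|-C .
\]
In particular the infima are bounded from below for large $j$.

Now let $(v_j)$ be almost minimizing. Since $\mathcal G_j(0)=0$, the quantities $\mathcal E_j(u_j)$,
$\|u_j\|_Y$ and $\eps_j^{-1}\mathcal L(\RR_jx-x)$ are bounded. Along a subsequence, $u_j\wto u$ in
$Y$ and $\RR_j\to\RR\in\mathcal S^0_{\mathcal L}$. Then $\mathcal L(\RR_ju_j)\to\mathcal L(\RR u)$.
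By \eqref{split} and Lemma \ref{infA} or \ref{infB},
\[
\overline{\mathcal G}(u)\le\mathcal E(u)-\mathcal L(\RR u)\le\liminf_j\mathcal G_j(v_j).
\]

Let $\tilde u\in Y$ have finite energy, and let $\tilde\RR\in\mathcal S^0_{\mathcal L}$ attain the
maximum in $\overline{\mathcal G}(\tilde u)$. Take $\tilde u_j\to\tilde u$ from Lemma \ref{supA} or
\ref{supB}, and set $\tilde v_j:=\tilde\RR\tilde u_j+\eps_j^{-1}(\tilde\RR x-x)$. Then
$\mathcal G_j(\tilde v_j)=\mathcal E_j(\tilde u_j)-\mathcal L(\tilde\RR\tilde u_j)$, and so
\[
\limsup_j\mathcal G_j(v_j)\le\limsup_j\mathcal G_j(\tilde v_j)\le\overline{\mathcal G}(\tilde u).
\]
Thus $u$ minimizes $\overline{\mathcal G}$. Taking $\tilde u=u$ gives
$\mathcal G_j(v_j)\to\overline{\mathcal G}(u)=\mathcal E(u)-\mathcal L(\RR u)$. The argument applies
to every subsequence, so the whole sequence of infima converges.

Finally, \eqref{split} gives $\limsup_j\mathcal E_j(u_j)\le\mathcal E(u)$. By the lower bounds for
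the individual terms, $\mathcal W_j(u_j)\to\int_\Omega Q(\E(u))$. Lemma \ref{bulk}(iii) then shows
that $u_j\to u$ in $H^1(\Omega)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Since $\kappa>0$, condition \eqref{A} holds. By \eqref{range}, $W^{1,p}(\Omega)$ embeds in
$L^2(\Omega)$ and has traces in $L^q(\bd)$. Hence $Y=W^{2,p}(\Omega)$, $Y_\Gamma=W^{2,p}_\Gamma$,
and $\mathcal E_*$ is finite and continuous on $Y$, with $\dt v$ defined pointwise.

The regularity of $(\Omega,\Gamma)$ was used in two places. The first is Lemma \ref{dense}. It is
now not needed, because $\mathcal D_\Gamma$ is dense in $Y_\Gamma$ by definition. The second is the
convergence of $\dt v_j$ in Lemma \ref{infA}. This now follows from the weak convergence of the
traces of $\nabla v_j$ in $L^q(\bd)$. So the proofs of Theorems \ref{th1} and \ref{th3} apply.

In the proof of Theorem \ref{th1}, condition \eqref{dist} was used only for \eqref{equi} and for the
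strong convergence. When $\kappa>0$, estimate \eqref{equi} also follows from \eqref{H} and the
Poincar\'e inequality $\|v\|_{W^{2,p}}\le C\|\nabla^2v\|_{L^p}$ on $W^{2,p}_\Gamma$. This proves the
last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADMDS} V. Agostiniani, G. Dal Maso, A. DeSimone, Linear elasticity obtained from finite
elasticity by $\Gamma$-convergence under weak coerciveness conditions, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 29 (2012), 715--735.
\bibitem{ADMLP} R. Alicandro, G. Dal Maso, G. Lazzaroni, M. Palombaro, Derivation of a linearised
elasticity model from singularly perturbed multiwell energy functionals, Arch. Ration. Mech. Anal.
230 (2018), 1--45.
\bibitem{BK} P. Bella, R. V. Kohn, Wrinkles as the result of compressive stresses in an annular thin
film, Comm. Pure Appl. Math. 67 (2014), 693--747.
\bibitem{CFLM} J. Casado D\'iaz, G. A. Francfort, O. Lopez-Pamies, M. G. Mora, Liquid filled
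elastomers: from linearization to elastic enhancement, arXiv:2309.03630.
\bibitem{DMNP} G. Dal Maso, M. Negri, D. Percivale, Linearized elasticity as $\Gamma$-limit of
finite elasticity, Set-Valued Anal. 10 (2002), 165--183.
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the
derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55
(2002), 1461--1506.
\bibitem{Gal} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes
Equations, 2nd ed., Springer, 2011.
\bibitem{GM} M. E. Gurtin, A. I. Murdoch, A continuum theory of elastic material surfaces, Arch.
Ration. Mech. Anal. 57 (1975), 291--323.
\bibitem{KM} M. Kru\v z\'ik, E. Mainini, Linearization of finite elasticity with surface tension,
J. Nonlinear Sci. 35 (2025), no. 63. Numbering refers to arXiv:2312.08783.
\bibitem{Kui} N. H. Kuiper, On $C^1$-isometric imbeddings I, Indag. Math. 17 (1955), 545--556.
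\bibitem{MPT} F. Maddalena, D. Percivale, F. Tomarelli, The gap between linear elasticity and the
variational limit of finite elasticity in pure traction problems, Arch. Ration. Mech. Anal. 234
(2019), 1091--1120.
\bibitem{MP} E. Mainini, D. Percivale, Sharp conditions for the linearization of finite elasticity,
Calc. Var. Partial Differential Equations 60 (2021), no. 164.
\bibitem{MM} C. Maor, M. G. Mora, Reference configurations versus optimal rotations: a derivation of
linear elasticity from finite elasticity for all traction forces, J. Nonlinear Sci. 31 (2021),
no. 62.
\bibitem{Pip} A. C. Pipkin, The relaxed energy density for isotropic elastic membranes, IMA J. Appl.
Math. 36 (1986), 85--99.
\bibitem{Sch} B. Schmidt, Linear $\Gamma$-limits of multiwell energies in nonlinear elasticity
theory, Contin. Mech. Thermodyn. 20 (2008), 375--396.
\bibitem{S} M. \v Silhav\'y, Equilibrium of phases with interfacial energy: a variational approach,
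J. Elasticity 105 (2011), 271--303.
\bibitem{SHK} M. \v Smejkal, M. Hor\'ak, M. Kru\v z\'ik, Finite-strain second-gradient elasticity
with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading,
arXiv:2611.09587.
\bibitem{T} I. Tobasco, Curvature-driven wrinkling of thin elastic shells, Arch. Ration. Mech. Anal.
239 (2021), 1211--1325.
\end{thebibliography}
\end{document}
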